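\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\hil}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ran}{ran}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title[Quasiaffine orbits and Baire category]{Quasiaffine orbits for uniform Jordan operators via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Clou\^atre's description of the quasiaffine orbits of invariant subspaces for a uniform Jordan operator $T=S(\theta)\oplus S(\theta)\oplus\ldots$. The original proof starts from the classification theorem of Bercovici and Smotzer and then constructs a quasiaffinity by hand. We replace both steps by showing that a generic element of a suitable Banach space of operators is the required quasiaffinity. The classification of Bercovici and Smotzer up to quasisimilarity becomes a corollary.
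\end{abstract}
\maketitle

\section{Introduction}
Let $M_1$ and $M_2$ be closed invariant subspaces for a bounded Hilbert space operator $T$. We write $M_1\prec M_2$, and say that $M_2$ belongs to the \textit{quasiaffine orbit} of $M_1$, if some injective operator $X$ with dense range commutes with $T$ and satisfies $\ol{XM_1}=M_2$. If also $M_2\prec M_1$, the subspaces are \textit{quasisimilar} and we write $M_1\sim M_2$. The problem of describing these orbits when $T$ is of class $C_0$ goes back to Bercovici \cite{B91}.

Two natural invariants of a subspace $M$ are the quasisimilarity classes of the restriction $T|M$ and of the compression $T_{M^\perp}$. They determine $M$ up to quasisimilarity when $T$ has multiplicity two \cite{C13}, but Li and M\"uller \cite{LM} showed that they need not do so in higher multiplicity. More is known for the uniform Jordan operators
$$
T=S(\theta)\oplus S(\theta)\oplus\ldots.
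$$
With finitely many summands, the restriction alone suffices, by a theorem of Bercovici and Tannenbaum \cite{BT}. With infinitely many, Bercovici and Smotzer \cite{BS} proved that the two invariants together are complete. Clou\^atre \cite[Theorem 3.4]{C} sharpened this: $M_1\prec M_2$ precisely when $T|M_1$ is quasisimilar to $T|M_2$ and $T_{M_2^\perp}$ can be injected in $T_{M_1^\perp}$. His proof, the only one we know of, uses the main theorem of \cite{BS} to put both subspaces in canonical form. It then regroups the summands into infinitely many infinite blocks, and on each block it builds an operator from carefully chosen weights and checks the density of its range by estimates.

Our purpose is to prove Clou\^atre's theorem with no canonical form for the subspaces and no estimates. We split what is required of $X$ into four conditions and meet them one at a time. Each defines a dense $G_\delta$ in the same Banach space, so Baire's theorem meets them all at once. Density rests on an analogue of the fact that a matrix has finitely many eigenvalues. The other tools are the commutant lifting theorem and textbook properties of Jordan models; no result of \cite{BS} or \cite{C} is assumed. Category arguments are familiar in this subject, where they produce maximal vectors and linear combinations of functions with the smallest possible inner factor in common with $\theta$ (see \cite[Theorems 2.3.7 and 3.1.14]{B88}, and \cite{C13} for an application to orbits). We borrow that idea and apply it to intertwining operators.

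Section 2 lists the background we need, and Section 3 contains the proof (Theorem \ref{main}). Section 4, which is not needed for the proof, shows by an example that the theorem does not extend to all operators with a uniform Jordan model.

\section{Background and preliminaries}
Hilbert spaces are separable, operators are bounded, and subspaces are closed. A completely nonunitary contraction $R$ is of \textit{class $C_0$} if $u(R)=0$ for some nonzero $u\in H^\infty$. The functions annihilating $R$ are then the multiples of an inner function, its \textit{minimal function}. If $M$ is invariant for $R$, then $R^*$, $R|M$ and $R_{M^\perp}=P_{M^\perp}R|M^\perp$ are also of class $C_0$, and $(R_{M^\perp})^*=R^*|M^\perp$. The \textit{multiplicity} of $R$ is the least number of vectors that generate the whole space as an invariant subspace.

An operator $X$ \textit{intertwines} $R$ with $R'$ if $XR=R'X$, and $\{R\}'$ denotes the commutant of $R$. A \textit{quasiaffinity} is an injective operator with dense range. We write $R\prec^i R'$ if an injective operator intertwines $R$ with $R'$, and $R\prec R'$ if a quasiaffinity does. \textit{Quasisimilarity}, written $R\sim R'$, means that $R\prec R'$ and $R'\prec R$.

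For an inner function $\theta$, the \textit{Jordan block} $S(\theta)$ is the compression of the unilateral shift to $H(\theta)=H^2\ominus\theta H^2$. We put $\theta^\sim(z)=\ol{\theta(\ol z)}$.

\begin{proposition}[\cite{B88} Corollary 3.1.7, Proposition 3.1.10]\label{blocks}
The operator $S(\theta)$ has a cyclic vector, and its adjoint is unitarily equivalent to $S(\theta^\sim)$. If $\phi$ is an inner divisor of $\theta$, then $(\theta/\phi)H^2\ominus\theta H^2$ is invariant for $S(\theta)$, and the restriction is unitarily equivalent to $S(\phi)$.
\end{proposition}

A \textit{Jordan operator} is a direct sum $\bigoplus_{n=0}^\infty S(\phi_n)$ in which $\phi_{n+1}$ divides $\phi_n$ for all $n$. It is \textit{uniform} if the functions $\phi_n$ are all equal. Thus, up to unitary equivalence, the adjoint of a uniform Jordan operator is again one.

\begin{theorem}[\cite{B88} Theorems 3.4.12, 3.5.1, Propositions 3.5.30--3.5.32]\label{model}
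Every operator $R$ of class $C_0$ is quasisimilar to a unique Jordan operator $\bigoplus_n S(\phi_n)$, its Jordan model. Let $R'$ be of class $C_0$ with Jordan model $\bigoplus_n S(\phi'_n)$.
\begin{enumerate}
\item[\rm(i)] The minimal function of $R$ is $\phi_0$, and $R$ has multiplicity at most $n$ if and only if $\phi_n$ is constant. The Jordan model of $R^*$ is $\bigoplus_n S(\phi_n^\sim)$.
\item[\rm(ii)] The relations $R\prec^i R'$ and $R^*\prec^i R'^*$ are both equivalent to $\phi_n$ dividing $\phi_n'$ for all $n$.
\item[\rm(iii)] If $R\prec R'$, then $R\sim R'$.
\end{enumerate}
\end{theorem}

When $R$ has finite multiplicity, its \textit{determinant} is the inner function $\det R=\phi_0\phi_1\cdots$, defined up to a unimodular constant. It is constant only if $R$ acts on the zero space. By Theorem \ref{model}, finite multiplicity passes from $R'$ to $R'^*$ and to any $R$ of class $C_0$ with $R\prec^iR'$, and in the latter case $\det R$ divides $\det R'$. We also need the following case of the product formula.

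\begin{theorem}[\cite{B88} Theorem 7.1.4]\label{det}
If $R$ and $R'$ are of class $C_0$ and have finite multiplicity, then $\det(R\oplus R')=\det R\,\det R'$.
\end{theorem}

We use the commutant lifting theorem in its adjoint form.

\begin{theorem}[\cite{SFBK} Theorem II.2.3]\label{clt}
Let $U$ be the unilateral shift on $H^2(\ell^2)$ and let $M$ be invariant for $U^*$. Every operator intertwining $U^*|M$ with $U^*$ extends to an element of $\{U^*\}'$.
\end{theorem}

The easy half of the main theorem is \cite[Proposition 2.8]{C}, and we recall its proof.

\begin{proposition}\label{easy}
Let $M_1,M_2$ be invariant subspaces for an operator $T$ of class $C_0$. If $M_1\prec M_2$, then $T|M_1\sim T|M_2$ and $T_{M_2^\perp}\prec^iT_{M_1^\perp}$.
\end{proposition}
\begin{proof}
Let $X\in\{T\}'$ be a quasiaffinity with $\ol{XM_1}=M_2$. Restricting $X$ gives $T|M_1\prec T|M_2$, and restricting $X^*$ gives $T^*|M_2^\perp\prec^iT^*|M_1^\perp$. Now apply Theorem \ref{model}.
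\end{proof}

\section{Uniform Jordan operators}
We begin with two lemmas about arbitrary operators of class $C_0$. A family of subspaces is \textit{independent} if its algebraic sum is direct.

\begin{lemma}\label{count}
Let $R$ be of class $C_0$ with finite multiplicity, and let $(K_t)_{t\in I}$ be an independent family of invariant subspaces. Then $K_t=\{0\}$ for all but countably many $t$.
\end{lemma}
\begin{proof}
Put $d=\det R$ and $d_t=\det(R|K_t)$. For a finite set $E\subset I$, addition of vectors gives $\bigoplus_{t\in E}R|K_t\prec^iR$, so $\prod_{t\in E}d_t$ divides $d$ by Theorem \ref{det}. At a point $\lambda$ of the open unit disc where $d(\lambda)\neq0$, we therefore have
$$
\sum_{t\in I}-\log|d_t(\lambda)|\leq-\log|d(\lambda)|<\infty.
$$
Each nonzero $K_t$ contributes a strictly positive term.
\end{proof}

Let $F$ intertwine two operators $R$ and $R'$ of class $C_0$. We say that $F$ has \textit{finite type} if $R'|\ol{\ran F}$ has finite multiplicity. This property passes to linear combinations and to restrictions to invariant subspaces, since finite multiplicity passes to the span of two invariant subspaces and to smaller invariant subspaces. It also passes to $F^*$. Indeed, $F$ injects $R_{(\ker F)^\perp}$ in $R'|\ol{\ran F}$, and the adjoint of $R_{(\ker F)^\perp}$ is $R^*|\ol{\ran F^*}$.

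\begin{lemma}\label{pencil}
Let $A$ and $F$ intertwine the operators $R$ and $R'$ of class $C_0$, and let $F$ have finite type. If $A$ is injective (respectively, has dense range), then the same is true of $F+tA$ for all but countably many $t\in\mathbb{C}$.
\end{lemma}
\begin{proof}
By taking adjoints, it suffices to treat injectivity. The subspace $K=A^{-1}(\ol{\ran F})$ is invariant for $R$, and $A$ injects $R|K$ in $R'|\ol{\ran F}$. Hence $R|K$ has finite multiplicity. For $t\neq0$, the invariant subspaces $K_t=\ker(F+tA)$ lie in $K$. They are independent, because the linear map $A^{-1}F$ is defined on their algebraic sum and acts on $K_t$ as the scalar $-t$. Lemma \ref{count} applies.
\end{proof}

For the rest of this section, $T=\bigoplus_{n=0}^\infty S(\theta)$ acts on $\hil=\bigoplus_{n=0}^\infty H(\theta)$. The next fact is a standard consequence of commutant lifting.

\begin{lemma}\label{extend}
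If $M$ is invariant for $T$, then every operator intertwining $T|M$ with $T$ extends to an element of $\{T\}'$.
\end{lemma}
\begin{proof}
By Proposition \ref{blocks}, we may identify $T$ with the restriction of $U^*$ to $\ker\theta^\sim(U)^*=H^2(\ell^2)\ominus\theta^\sim H^2(\ell^2)$. The extension given by Theorem \ref{clt} commutes with $\theta^\sim(U)^*$, so it leaves this kernel invariant.
\end{proof}

Given invariant subspaces $M_1$ and $M_2$, let $\F(M_1,M_2)$ be the linear space of operators $F\in\{T\}'$ of finite type such that $FM_1\subset M_2$. Its norm closure $\E(M_1,M_2)$ is the Banach space in which we shall work.

To produce elements of it, let $P_n$ be the projection of $\hil$ onto its first $n$ summands, and let $D=\bigoplus_{n=0}^\infty2^{-n}I_{H(\theta)}$. Then $DP_n\to D$ in norm. For $Y,Z\in\{T\}'$, the operator $YDP_nZ$ has finite type, because its range lies in the invariant subspace $\ol{YP_n\hil}$, which is generated by $n$ vectors.

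\begin{lemma}\label{supply}
If $T|M_1\prec^iT|M_2$, then some $A\in\E(M_1,M_2)$ is injective on $M_1$. If $T|M_1\sim T|M_2$, then $A$ can be chosen to satisfy $\ol{AM_1}=M_2$ as well.
\end{lemma}
\begin{proof}
Let $\bigoplus_nS(\phi_n)$ be the Jordan model of $T|M_1$. Each $\phi_n$ divides $\theta$, so this model is unitarily equivalent to $T|N$, where
$$
N=\bigoplus_{n=0}^\infty\left((\theta/\phi_n)H^2\ominus\theta H^2\right).
$$
Choose an intertwining quasiaffinity $Z:M_1\to N$ and an intertwining injection $Y:N\to M_2$, with dense range if $T|M_1\sim T|M_2$. Extend both to elements of $\{T\}'$ by Lemma \ref{extend}, and put $A=YDZ$. Since $DP_nN\subset N$, the operators $YDP_nZ$ belong to $\F(M_1,M_2)$, whence $A\in\E(M_1,M_2)$. Since $D$ restricts to a quasiaffinity on $N$, the operator $A$ has the stated properties.
\end{proof}

We are ready to prove Clou\^atre's theorem.

\begin{theorem}\label{main}
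Let $M_1$ and $M_2$ be invariant subspaces for $T=\bigoplus_{n=0}^\infty S(\theta)$. Then $M_1\prec M_2$ if and only if $T|M_1\sim T|M_2$ and $T_{M_2^\perp}\prec^iT_{M_1^\perp}$.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{easy}. For sufficiency, consider the following conditions on an element $X$ of $\E=\E(M_1,M_2)$:
\begin{enumerate}
\item[(a)] $X$ is injective on $M_1$;
\item[(b)] $\ol{XM_1}=M_2$;
\item[(c)] $X^*$ is injective on $M_2^\perp$;
\item[(d)] $\ker X\subset M_1$.
\end{enumerate}
If all four hold, then $X$ is injective by (a) and (d). Moreover $\ker X^*\subset M_2^\perp$ by (b), so $X$ has dense range by (c). Thus $M_1\prec M_2$. By Baire's theorem, it is enough to show that each condition defines a dense $G_\delta$ in $\E$.

If $(y_j)_j$ is a dense sequence in a subspace $K$, then
$$
\{Z:K\subset\ol{\ran Z}\}=\bigcap_{j,k\geq1}\ \bigcup_{x\in\hil}\{Z:\|Zx-y_j\|<1/k\}
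$$
is a $G_\delta$ for the operator norm. Conditions (a)--(d) say that $K\subset\ol{\ran Z}$ with $(Z,K)$ equal, respectively, to
$$
(P_{M_1}X^*,M_1),\quad(XP_{M_1},M_2),\quad(P_{M_2^\perp}X,M_2^\perp),\quad(X^*,M_1^\perp).
$$
So each defines a $G_\delta$. To prove density, we fix $F\in\F(M_1,M_2)$ and find elements of $\E$ arbitrarily close to $F$ that satisfy the condition in question.

\smallskip
\textit{Conditions} (a) \textit{and} (b). By Lemma \ref{supply}, some $A\in\E$ restricts to a quasiaffinity from $M_1$ to $M_2$. Apply Lemma \ref{pencil} to $A|M_1$ and $F|M_1$, viewed as maps into $M_2$. It shows that $F+tA$ satisfies (a) and (b) for all but countably many $t$.

\smallskip
\textit{Condition} (c). The hypothesis and Theorem \ref{model} give $T^*|M_2^\perp\prec^iT^*|M_1^\perp$. Apply Lemma \ref{supply} to the uniform Jordan operator $T^*$. We obtain an operator $B$ which is injective on $M_2^\perp$ and is a norm limit of finite type elements of $\{T^*\}'$ mapping $M_2^\perp$ into $M_1^\perp$. Taking adjoints shows that $B^*\in\E$. By Lemma \ref{pencil}, applied to $B|M_2^\perp$ and $F^*|M_2^\perp$, the operator $F+tB^*$ satisfies (c) for all but countably many $t$.

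\smallskip
\textit{Condition} (d). Since $T^*|M_1^\perp\prec^iT^*$, we have $T_{M_1^\perp}\prec^iT$. Composing an intertwining injection with $P_{M_1^\perp}$ gives $Q\in\{T\}'$ with $\ker Q=M_1$. Next, $T$ is unitarily equivalent to $T\oplus T\oplus\ldots$, so $\{T\}'$ contains isometries $W_0,W_1,\ldots$ with orthogonal ranges. For $0<s<1$, the operator $V_s=\sum_{n}s^nW_n\in\{T\}'$ is a nonzero multiple of an isometry. The ranges of the $V_s$ are independent: a finite relation $\sum_jV_{s_j}h_j=0$ with distinct $s_j$ gives $\sum_js_j^nh_j=0$ for all $n$, so every $h_j$ vanishes. By Lemma \ref{count}, applied to $T|\ol{\ran F}$, there is an $s$ such that
$$
\ran V_s\cap\ol{\ran F}=\{0\}.
$$
The operator $C=V_sDQ$ has kernel $M_1$. It lies in $\E$, being the limit of the finite type operators $V_sDP_nQ$, which vanish on $M_1$. If $t\neq0$ and $(F+tC)x=0$, then $Cx\in\ran V_s\cap\ran F=\{0\}$, so $x\in M_1$. Hence $F+tC$ satisfies (d) for every $t\neq0$.
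\end{proof}

Operators of class $C_0$ that can be injected in each other have the same Jordan model. Two applications of Theorem \ref{main} therefore recover the classification of Bercovici and Smotzer.

\begin{corollary}[\cite{BS}]
Two invariant subspaces $M_1,M_2$ for $T=\bigoplus_{n=0}^\infty S(\theta)$ are quasisimilar if and only if $T|M_1\sim T|M_2$ and $T_{M_1^\perp}\sim T_{M_2^\perp}$.
\end{corollary}

\section{Uniform Jordan models}
In \cite[Theorem 4.2]{C}, Theorem \ref{main} is transferred to operators $T$ quasisimilar to a uniform Jordan operator. This is done under the additional hypothesis that the two quasiaffinities can be chosen so that their product preserves every invariant subspace of $T$. We end by observing that this hypothesis cannot simply be dropped.

\begin{proposition}
There is an operator $T$ with Jordan model $\bigoplus_{n=0}^\infty S(z^2)$ and invariant subspaces $M_1,M_2$ such that $T|M_1\sim T|M_2$ and $T_{M_1^\perp}\sim T_{M_2^\perp}$, but $M_1\not\prec M_2$.
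\end{proposition}
\begin{proof}
Let $G$ be the diagonal operator on $\ell^2$ with entries $2^{-n}$, and define $T(x\oplus y)=Gy\oplus0$ on $\ell^2\oplus\ell^2$. Choose nonzero vectors $x_1\in\ran G$ and $x_2\notin\ran G$, and let $M_k=\mathbb{C}(x_k\oplus0)$ for $k=1,2$. Both restrictions $T|M_k$ are zero operators on a line. The operators $T$, $T_{M_1^\perp}$ and $T_{M_2^\perp}$ are contractions with square zero and infinite rank. Rank is preserved by quasisimilarity, so each of them has Jordan model $\bigoplus_{n=0}^\infty S(z^2)$. However, every $X\in\{T\}'$ maps $\ran T$ into itself, while $M_1\subset\ran T$ and $M_2\cap\ran T=\{0\}$. Hence the subspace $XM_1$, of dimension at most one, is never equal to $M_2$.
\end{proof}

\end{document}
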